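# Dual multifractal power laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multifractal can be described by the moments of the mass within a given length, or by the moments of the length that holds a given mass $\delta$. Roux and Jensen showed on a Cantor set that the two families of exponents are inverse to each other. General versions of this duality fix the dual moments only up to a factor $\delta^{o(1)}$. We determine how large this factor can be. If the direct moments obey a power law with a power-law correction on an interval of real orders, the dual moments are a pure power up to bounded factors, with an explicit mean amplitude. No self-similarity or independence is assumed. For slower corrections we give two-sided bounds and construct Cantor measures that attain both. We also prove the inversion formula for the velocity increments of shell-model fields at the orders $q>-1$, whatever the dynamics.

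## I. Introduction

The multifractal formalism grew out of the study of intermittent turbulence and of strange attractors [1]. Its basic observables are the moments of a "mass" $m$ measured at a length $r$. Jensen [2] suggested fixing a mass $\delta$ and measuring the length $\ell$ at which it is reached. This gives two families of exponents,

$$A_q=\langle m(r)^q\rangle\sim r^{\tau(q)},\qquad B_p=\langle \ell(\delta)^p\rangle\sim\delta^{\theta(p)} .$$

Roux and Jensen [3] derived the relation

$$\theta(-\tau(q))=-q \tag{1}$$

for a two-weight Cantor measure, and supported it numerically in the GOY shell model.

The duality of exponents is now well understood. Mandelbrot and Riedi [4] established it for the spectra of continuous measures on the line, and Glynn and Whitt [5] for counting processes under regularity conditions. Kesseböhmer and Niemann [6] treated monotone set functions on dyadic cubes; see also [7]. These results concern $\ln B_p/\ln\delta$, so they do not say whether the dual of a power law is a power law. Finer results use more structure. Renewal theory [8] needs self-similarity or a Gibbs property, and precise large deviation theorems [9] need moments of complex order.

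Here we assume only a scaling law for real moments. Put $v=\ln(1/\delta)$ and $p=-\tau(q)$. We prove the following correspondence.

| Direct factor $A_q/r^{\tau(q)}$ | Dual factor $\delta^qB_p$ |
|---|---|
| $C(q)[1+O(r^\varepsilon)]$ | between two positive constants |
| $C(q)[1+O(e^{-w})]$, with $w$ a function of $\ln(1/r)$ | between $e^{-Kh}$ and $Kh$, with $h=\sqrt{v/w(v)}$ |
| between two positive constants | between $e^{-K\sqrt v}$ and $K\sqrt v$ |

The first line needs no smoothness assumption. In the other two, $\tau$ and $C$ are analytic and $\tau''<0$. Sections II–IV derive these bounds and the dual amplitude. Section V shows that the bounds are optimal. Section VI treats the shell model, where the increments are not monotone in the length and a further argument is needed.

## II. Standard multiscaling with a remainder

Let $\langle\cdot\rangle$ and $P$ denote the average and the probability in any statistical ensemble. Fix $\lambda>1$ and put $r_n=\lambda^{-n}$. Let $m_n\ge0$ be the mass at length $r_n$, for instance the mass of the cell or ball around a random point.

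Let $I$ be an open interval not containing $0$, on which $A_q(n)=\langle m_n^q\rangle$ is finite and positive for all $n\ge0$. We assume throughout that

$$A_q(n)=r_n^{\tau(q)+o(1)}\qquad(q\in I),\tag{2}$$

where $\tau$ is strictly increasing and has the sign of $q$. The sign is automatic when $m_n$ is nonincreasing in $n$. By Hölder's inequality $\tau$ is concave.

We say that the scaling has *remainder $w$* if, uniformly on compact subsets of $I$,

$$\left|\ln\frac{A_q(n)}{C(q)\,r_n^{\tau(q)}}\right|\le Ke^{-w(n)}\qquad(n\ge1).\tag{3}$$

Here $C(q)>0$, and $w$ is positive and nondecreasing on $[1,\infty)$ with $w(t)/t$ nonincreasing. Define

$$h(t)=\sqrt{t/w(t)},$$

with $h(t)=h(1)$ for $t<1$. Then $h$ is nondecreasing and $h(st)\le\sqrt s\,h(t)$ for $s,t\ge1$. The positive constants $K,c$ may change from line to line. They never depend on $n$ or $\delta$.

Put $\psi=\tau\ln\lambda$ and $X_n=-\ln m_n$, and introduce the tilted measures

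$$\nu_n^q(dx)=e^{n\psi(q)-qx}P(X_n\in dx).$$

The total mass of $\nu_n^q$ is $A_q(n)/r_n^{\tau(q)}$, and

$$\nu_n^q(dx)=e^{n[\psi(q)-\psi(q+s)]+sx}\,\nu_n^{q+s}(dx).\tag{4}$$

We omit the index $q$ when it is fixed, and write $\mu=\psi'(q)>0$ when this derivative exists.

We shall use the two-constants theorem [10] in the following form.

**(T)** Let a function be holomorphic in a disc centred on the real axis. If it is bounded by $M$ in the disc and by $M'\le M$ on the real diameter, then it is bounded by $\sqrt{MM'}$ in the concentric disc of one third the radius.

Indeed, in each half disc the harmonic measure of the arc, seen from such points, is at most $(4/\pi)\arctan(1/3)<1/2$.

### Power-law corrections force analyticity

Assume (3) with $w(t)=\varepsilon t$. Then $\psi$ and $C$ are continuous. Fix $q_0\in I$, put $\eta=\varepsilon/16$, and define for complex $\zeta$

$$F_n(\zeta)=A_\zeta(n)e^{n\psi(q_0)},\qquad D_n=F_{n+2}F_n-F_{n+1}^2 .$$

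Since $|A_\zeta|\le A_{\operatorname{Re}\zeta}$, we have $|D_n|\le Ke^{2\eta n}$ in a small disc around $q_0$. On its real diameter the leading terms cancel, and $|D_n|\le Ke^{(2\eta-\varepsilon)n}$. By (T), $|D_n|\le Ke^{(2\eta-\varepsilon/2)n}$ in a smaller disc.

The ratios $\rho_n=F_{n+1}/F_n$ satisfy $\rho_{n+1}-\rho_n=D_n/(F_nF_{n+1})$. Therefore

$$|F_n|\ge e^{-\eta n}\ \text{ and }\ |\rho_n-1|\le1-e^{-\eta}$$

together imply

$$|F_{n+1}|\ge e^{-\eta(n+1)}\ \text{ and }\ |\rho_{n+1}-\rho_n|\le Ke^{-\varepsilon n/4}.$$

At $q_0$ we have $F_n\to C(q_0)>0$ and $\rho_n\to1$. Choose $n_0$ so large that $F_{n_0}(q_0)>e^{-\eta n_0}$, and that both $|\rho_{n_0}(q_0)-1|$ and $\sum_{n\ge n_0}Ke^{-\varepsilon n/4}$ are less than $(1-e^{-\eta})/2$. These inequalities persist in a still smaller disc. There the implication applies inductively for all $n\ge n_0$.

Thus $\rho_n$ converges geometrically to a holomorphic function $\rho\neq0$, and $F_n/\rho^n$ converges to a holomorphic function without zeros. On the real axis these limits are $e^{\psi(q_0)-\psi}$ and $C$. So $\psi$ and $C$ are analytic, and $A_\zeta(n)e^{n\psi(\zeta)}\to C(\zeta)$ near $I$. In particular, $\operatorname{Re}\psi(\zeta)\ge\psi(\operatorname{Re}\zeta)$.

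Suppose now that $\psi$ is not affine and that $\psi''(q)=0$. Then $\psi(q+\zeta)=\psi(q)+\mu\zeta+\gamma\zeta^k+\dots$ with $k\ge3$ and $\gamma\ne0$. The last inequality gives, by scaling,

$$\gamma\,[\operatorname{Re}\zeta^k-(\operatorname{Re}\zeta)^k]\ge0\quad\text{for all }\zeta .$$

The bracket is negative at $\zeta=1+iy$ for small $y\ne0$, and positive at $\zeta=e^{2\pi i/k}$. This is a contradiction, of a type familiar from Marcinkiewicz's theorem on characteristic functions.

Hence, *with a power-law correction, $\tau$ and $C$ are analytic, and either $\tau$ is affine or $\tau''<0$ throughout $I$*. Analyticity under exact power laws was noted in [11].

## III. Constant mass ensemble

Let $m_n$ be nonincreasing. As in [3], we stop when the mass falls below $\delta=e^{-v}$:

$$N=\min\{n:m_n<\delta\},\qquad \ell(\delta)=r_N,\qquad B_p(\delta)=\langle\ell(\delta)^p\rangle .$$

Fix $q\in I$ and $p=-\tau(q)$, and define

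$$S(\delta)=\sum_{n\ge0}r_n^p\times\begin{cases}P(m_n\ge\delta),&q>0,\\ P(m_n<\delta),&q<0.\end{cases}$$

The events $\{N>n\}$ and $\{m_n\ge\delta\}$ coincide. Summing a geometric series gives

$$B_p(\delta)=\mathbf 1_{q>0}+|\lambda^{\tau(q)}-1|\,S(\delta).\tag{5}$$

This is the only use of monotonicity. **All the estimates of $S$ below hold for any sequence satisfying the stated scaling assumptions.**

With $U=\sum_n\nu_n$ we have

$$\delta^qS(\delta)=\int\varphi(v-x)\,U(dx),\tag{6}$$

where $\varphi(y)=e^{-|q||y|}$ on a half-line and $\varphi=0$ elsewhere. The half-line is $y\ge0$ if $q>0$, and $y<0$ if $q<0$. The measure $U$ plays the part of a renewal measure, although nothing is assumed about the increments of $X_n$.

We first recover the exponents, by the standard argument [5,6]. For $q'\in I$ with $q'>q$, Markov's inequality gives

$$S(\delta)\le\delta^{-q'}\sum_nr_n^pA_{q'}(n)\le K\delta^{-q'}\qquad\text{for all }\delta>0.\tag{7}$$

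If $\psi$ is differentiable at $q$, then (4) with small $s$ of either sign gives, for each $\eta>0$,

$$\nu_n(|x-\mu n|>\eta n)\le Ke^{-cn}.\tag{8}$$

The total mass of $\nu_n$ is $e^{o(n)}$. Keep in (6) a single $n=(1+O(\eta))v/\mu$ whose window $|x-\mu n|\le\eta n$ lies in the support of $\varphi(v-\cdot)$. This gives $\delta^qS\ge e^{-O(\eta)v}$.

Points of differentiability are dense, and $S$ increases with $q$. Approaching any $q\in I$ from below, we obtain

$$S(\delta)=\delta^{-q+o(1)}.\tag{9}$$

The amplitude follows in the same way. Suppose that $\psi$ is differentiable at $q$ and that $\nu_n(\mathbb R)\to C(q)$. By (8), $U((-\infty,V])\sim C(q)V/\mu$ as $V\to\infty$. Since $\int\varphi=1/|q|$, integrating (6) and using dominated convergence gives

$$\lim_{V\to\infty}\frac1V\int_0^V\delta^qB_p(\delta)\,dv=\frac{\lambda^{\tau(q)}-1}{q\,\tau'(q)\ln\lambda}\,C(q).\tag{10}$$

The average over $v$ cannot be dropped, since masses on a geometric lattice produce a sawtooth.

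## IV. Dual moment scaling

Pointwise bounds require local information on $U$. Assume (3), with $\tau$ and $C$ analytic and $\tau''(q)<0$. We shall show that the real moments determine $\nu_n$ down to the resolution $h(n)$.

### Passage to complex orders

Put $R_n(\zeta)=A_\zeta(n)e^{n\psi(\zeta)}/C(\zeta)-1$. For real $\zeta$ near $q$ we have $|R_n|\le Ke^{-w(n)}$. Off the axis, $|A_{x+iy}|\le A_x$ and $\operatorname{Re}\psi(x+iy)\le\psi(x)+Ky^2$, so that $|R_n(x+iy)|\le Ke^{Kny^2}$.

Let $y_n=\eta/h(n)$ with $\eta$ a small constant, so that $ny_n^2=\eta^2w(n)$. In the disc of radius $3y_n$ around $q$ we then have $|R_n|\le Ke^{w(n)/2}$. By (T), for $|y|\le y_n$,

$$\hat\nu_n(y):=\int e^{-iyx}\nu_n(dx)=C(q+iy)\,e^{-n[\psi(q+iy)-\psi(q)]}\,[1+O(e^{-w(n)/4})].\tag{11}$$

Here $\psi(q+iy)-\psi(q)=i\mu y+|\psi''(q)|y^2/2+O(|y|^3)$. Taking $\eta$ small enough, we get $y_n\le1$ and $|\hat\nu_n(y)|\le Ke^{-cny^2}$ for $|y|\le y_n$. These bounds are uniform for orders near $q$.

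### Local bounds

We use band-limited test functions, as is usual for local limit theorems [12]. If $g$ is even, continuous and integrable, and $\hat g$ is supported in $[-1,1]$, then

$$\int g\big(y_n(x'-x)\big)\,\nu_n(dx')=\frac1{2\pi y_n}\int\hat g(y/y_n)\,e^{ixy}\,\hat\nu_n(y)\,dy.\tag{12}$$

The choice $g(x)=[\sin(x/2)/(x/2)]^2$ gives $\nu_n([x,x+1])\le Kh(n)/\sqrt n$. Apply this at the order $q+s$ with $s=\pm n^{-1/2}$, and return to $q$ by (4). The exponential factor in (4) is at most $Ke^{s(x-\mu n)}$. Choosing the favourable sign of $s$, we obtain for large $n$

$$\nu_n([x,x+1])\le K\,\frac{h(n)}{\sqrt n}\,e^{-|x-\mu n|/\sqrt n}.\tag{13}$$

We next show that there is a constant $L$ such that, for large $n$,

$$\nu_n\big([x-Lh(n),x+Lh(n)]\big)\ge c\,\frac{h(n)}{\sqrt n}\qquad\text{if }|x-\mu n|\le\sqrt n.\tag{14}$$

If $w$ is bounded, $h(n)$ is of order $\sqrt n$. By (4), $\int e^{|x-\mu n|/\sqrt n}d\nu_n\le K$, while $\nu_n(\mathbb R)\ge c$. Markov's inequality gives (14).

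If $w\to\infty$, take

$$g(x)=\Big(1-\frac{x^2}{L_0^2}\Big)\Big[\frac{\sin(x/4)}{x/4}\Big]^4,$$

with $L_0$ so large that $\hat g(0)>0$. This function is admissible in (12) and lies below the indicator of $[-L_0,L_0]$.

Substitute $y=u/\sqrt n$ in (12). Since $y_n\sqrt n\to\infty$, (11) and dominated convergence show that (12) equals

$$\frac{\hat g(0)\,C(q)}{y_n\sqrt{2\pi|\psi''(q)|\,n}}\left[\exp\Big(-\frac{(x-\mu n)^2}{2|\psi''(q)|\,n}\Big)+o(1)\right],$$

uniformly in $x$. This proves (14).

### Summation over the lengths

Sum (13) over $n$. For $x\ge1$, the terms with $x/2\le\mu n\le2x$ contribute at most $Kh(x)$. The others are bounded by $Ke^{-c\sqrt n}$, as are all terms when $x<1$. Next sum (14) over the admissible $n$, whose number is of order $\sqrt x$. With a larger $L$, we find

$$U([x,x+1])\le Kh(x)\ \text{ for all }x,\qquad U\big([x-Lh(x),x+Lh(x)]\big)\ge c\ \text{ for large }x.\tag{15}$$

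Insert these bounds in (6). For the upper bound, cut the line into unit intervals and use $h(v+j)\le\sqrt{1+j}\,h(v)$ for $j\ge0$. For the lower bound, place one interval from (15) in the support of $\varphi(v-\cdot)$, within a distance $Kh(v)$ of $v$. Thus

$$e^{-Kh(v)}\le\delta^qS(\delta)\le Kh(v).\tag{16}$$

The upper bound holds for all $\delta>0$, and the lower bound for small $\delta$.

When $w(t)=\varepsilon t$, the function $h$ is constant, and Section II supplies the regularity unless $\tau$ is affine. In the affine case, (4) gives $\int e^{s|x-\mu n|}d\nu_n\le K$ for a fixed $s>0$. Together with $\nu_n(\mathbb R)\ge c$, this yields (15) directly. By (5) we have proved the following.

**Theorem 1.** *Let $m_n$ be nonincreasing and satisfy (2) and (3). Let $q\in I$ and $p=-\tau(q)$.*

*(a) If $w(t)=\varepsilon t$, then $c\,\delta^{-q}\le B_p(\delta)\le K\delta^{-q}$ for small $\delta$, and the mean amplitude is given by (10).*

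*(b) For any $w$, if $\tau$ and $C$ are analytic and $\tau''(q)<0$, then for small $\delta$*

$$e^{-Kh(v)}\,\delta^{-q}\le B_p(\delta)\le Kh(v)\,\delta^{-q}.$$

*If $w\to\infty$, then (10) holds as well.*

The Cantor measure of [3], with weights $s$ and $1-s$ and a point drawn according to the mass, has $A_q(n)=[s^{q+1}+(1-s)^{q+1}]^n$ exactly. It is therefore a case of (a).

## V. An extremal Cantor measure

Fix any remainder with $w(t)=o(t)$, so that $h\to\infty$. We construct a measure that attains both bounds of Theorem 1(b). The idea is to multiply the probability of exceeding a mass by a function of that mass alone. The dual moments inherit this function, whereas the direct moments see only its average over a window of width $\sqrt n$.

### The modulation

Let $V_i=100^i$ and $H_i=\lfloor\eta\,h(V_i)\rfloor$, where $\eta>0$ is fixed below. We use only large $i$, for which $2\le H_i\le V_i$.

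On the integers, let $\chi_i$ be the convolution of the indicator of $[V_i,4V_i]$, the uniform law on $[0,V_i]$, and the binomial law with parameters $(V_i,1/2)$. Then $0\le\chi_i\le1$. It vanishes outside $[V_i,6V_i]$ and equals $1$ on $[3V_i,4V_i]$. Put

$$W(k)=1+\sum_i\chi_i(k)\big(H_i\mathbf 1_{H_i\mid k}-1\big),\qquad M(k)=\sum_{j\ge0}\tfrac13\big(\tfrac23\big)^jW(k-j).$$

We have $W\ge0$, $M(0)=1$ and $M(k)\le1+k$ for $k\ge0$, as well as

$$M(k)=\tfrac23M(k-1)+\tfrac13W(k).\tag{17}$$

### The measure

Define $G_n(k)$ by

$$\sum_{k\ge0}z^kG_n(k)=\frac{[(1+z)/2]^n}{1-2z},\qquad G_n(-1)=0 .$$

Then $G_{n+1}(k)=[G_n(k)+G_n(k-1)]/2$ and $G_n(k)\ge2G_n(k-1)$. Consequently

$$\tfrac32G_n(k-1)\le G_{n+1}(k)\le\tfrac34G_n(k),\qquad G_n(k)\le2^k(3/4)^n .$$

Set

$$\Phi_n(k)=2^{-k}\big\lfloor2^k\min\{1,M(k)G_n(k)\}\big\rfloor .$$

By (17), $\Phi_0(k)=1$ for $k\ge0$, and

$$\Phi_n(k-1)\le\Phi_{n+1}(k)\le\Phi_n(k).\tag{18}$$

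Rounding preserves the first inequality because a multiple of $2^{-(k-1)}$ is also a multiple of $2^{-k}$.

We now distribute a unit mass on the middle-third Cantor set, so that $\lambda=3$. Suppose that generation $n$ has $2^k[\Phi_n(k)-\Phi_n(k-1)]$ cells of mass $2^{-k}$, for each $k$. Let $2^k[\Phi_n(k)-\Phi_{n+1}(k)]$ of them share their mass equally between their two children. The others give all their mass to the left child.

This is possible by (18), and it reproduces the hypothesis at generation $n+1$. For a point drawn according to the resulting measure,

$$P(m_n\ge2^{-k})=\Phi_n(k).$$

### Direct moments

Let $q\in I=(1,\log_23)$. Put $z=2^{-q}\in(1/3,1/2)$ and $\kappa=z/(1+z)\in(1/4,1/3)$, and define

$$\tau(q)=-\log_3\frac{1+z}2,\qquad C(q)=\frac{1-z}{1-2z}.$$

Both functions are analytic, and $\tau$ is positive and increasing with $\tau''<0$.

Summation by parts gives $A_q(n)=(1-z)\sum_kz^k\Phi_n(k)$. After normalization, the weights $z^kG_n(k)$ form the law $\pi_n$ of $\xi_n+\Gamma$. Here $\xi_n$ is binomial $(n,\kappa)$, and $\Gamma$ is an independent geometric variable of ratio $2z$.

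We may replace $\Phi_n$ by $MG_n$ with an exponentially small relative error, for two reasons.

- The values $k\notin[n/4,n/3]$ have exponentially small $\pi_n$-probability, and $\Phi_n\le MG_n\le(1+k)G_n$.
- For $k\in[n/4,n/3]$ and large $n$, we have $MG_n\le(1+n)(3\cdot2^{1/3}/4)^n<1$. Only the rounding matters, and it contributes at most $K(z/2)^{n/4}$. This is exponentially smaller than $[(1+z)/2]^n$, because $8z<(1+z)^4$.

Let $\Gamma'$ be an independent geometric variable of ratio $2/3$, and put $Y=\xi_n+\Gamma-\Gamma'$. Uniformly on compact subsets of $I$,

$$A_q(n)=C(q)\,r_n^{\tau(q)}\big[\,\mathbb E\,W(Y)+O(e^{-cn})\big].\tag{19}$$

The values $Y\notin[n/4,n/3]$ again contribute $O(e^{-cn})$. So at most one term of $W-1$ matters, the one with $3V_i\le n\le24V_i$. We drop its index and write

$$H\mathbf 1_{H\mid k}-1=\sum_{l=1}^{H-1}e^{i\omega_lk},\qquad\omega_l=2\pi l/H .$$

Let $\|\omega\|$ be the distance from $\omega$ to $2\pi\mathbb Z$. The binomial factors give

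$$|\mathbb Ee^{i\omega Y}|\le e^{-cV\|\omega\|^2},\qquad|\hat\chi(\omega)|\le D(\omega)\,e^{-cV\|\omega\|^2},$$

with $c$ an absolute constant. Here $D$ is the product of the moduli of the transforms of the first two factors of $\chi$. By the Cauchy–Schwarz inequality and Parseval's identity, its mean over a period is at most $\sqrt{(3V+1)/(V+1)}\le2$.

Since $\|\omega\|^2+\|\omega+\omega_l\|^2\ge\|\omega_l\|^2/2$, Fourier inversion gives $|\mathbb E\,\chi(Y)e^{i\omega_lY}|\le2e^{-cV\|\omega_l\|^2}$. The whole term is therefore at most

$$4\sum_{l\ge1}e^{-cl^2V/H^2}\le4\sum_{l\ge1}e^{-cl^2w(V)/\eta^2}.$$

We have $w(n)\le24w(V)$ and $w(V)\ge w(1)$. Hence $\eta$ can be fixed so that this is at most $\frac12e^{-w(n)}$. Since $w(n)=o(n)$, (19) now gives (3).

### Dual moments

At $\delta=2^{-k}$ we have $\delta^qS=z^k\sum_ne^{n\psi}\Phi_n(k)$, and

$$z^ke^{n\psi}G_n(k)=\frac{\pi_n(k)}{1-2z}.$$

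The walk $\xi_n$ spends a mean time $1/\kappa$ at each site, so $\sum_n\pi_n(k)=P(\Gamma\le k)/\kappa$. As $k\to\infty$, all but $o(1)$ of this sum comes from $3k\le n\le4k$.

In that range $\Phi_n(k)\ge M(k)G_n(k)-2^{-k}$, and the rounding costs at most $K[8z/(1+z)^4]^k$. By (5), for large $k$,

$$cM(k)-Ke^{-ck}\le\delta^qB_p(\delta)\le KM(k)+z^k .$$

Take for $k$ a multiple of $H_i$ in $[3V_i,4V_i-H_i]$. Then $W(k)=H_i$, and $W$ vanishes at the next $H_i-1$ integers. By (17),

$$M(k)\ge H_i/3,\qquad M(k+H_i-1)\le H_i(2/3)^{H_i-1}.$$

At these masses $H_i$ is comparable to $h(v)$, and $h(v)=O(\sqrt k)$. This proves the following.

**Theorem 2.** *For every remainder $w(t)=o(t)$ there is a probability measure on the middle-third Cantor set that satisfies the hypotheses of Theorem 1(b) on $I=(1,\log_23)$, and for which, at every $q\in I$,*

$$\limsup_{\delta\to0}\frac{\delta^qB_p(\delta)}{h(v)}>0,\qquad\liminf_{\delta\to0}\frac{\ln[\delta^qB_p(\delta)]}{h(v)}<0 .$$

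Thus the power-law correction in Theorem 1(a) cannot be weakened to any slower remainder. For example, a direct law accurate to $O(e^{-\sqrt n})$ allows the dual moment to fall below $\delta^{-q}$ by a factor $\exp(-cv^{1/4})$.

## VI. Application to turbulence statistics

Following [2], the shell variables $u_j$ define a field on $\mathbb R^3$,

$$\mathbf u(\mathbf x)=\sum_{j\ge0}\mathbf c_j\big(u_je^{i\mathbf k_j\cdot\mathbf x}+\text{c.c.}\big),\qquad|\mathbf k_j|=\lambda^j,\quad\mathbf c_j\in\mathbb R^d .$$

We take $d=3$ for the full velocity and $d=1$ for one component. We allow infinitely many shells, to represent an unlimited inertial range.

The wave vectors have random directions and are almost surely rationally independent. By Weyl's theorem, the spatial average is then an average over independent uniform phases $\mathbf k_j\cdot\mathbf x$, and we take this as its definition. The joint law of the $(u_j,\mathbf c_j,\mathbf k_j)$ is otherwise arbitrary, except that the amplitudes $a_j=2|u_j||\mathbf c_j|$ satisfy $\langle a_j\rangle\le K\lambda^{-\varepsilon j}$ for some $\varepsilon>0$.

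Let $\mathbf e$ be an independent uniform direction, and put

$$\Delta_n=|\mathbf u(\mathbf x+r_n\mathbf e)-\mathbf u(\mathbf x)|,\qquad m_n=\max_{|\mathbf y|\le r_n}|\mathbf u(\mathbf x+\mathbf y)-\mathbf u(\mathbf x)| .$$

The maximum may equally be restricted to the direction $\mathbf e$. The first distance at which the velocity difference reaches $\delta$, capped at $1$, lies between $\ell(\delta)$ and $\lambda\ell(\delta)$.

The inverse structure functions are thus governed by $m_n$, while the ordinary ones are the moments of $\Delta_n$. We assume (2) **for $\Delta_n$**, on an interval $I\subset(-1,\infty)$. We write $S$ for the sum built on $\Delta_n$ and $S^*$ for the sum built on $m_n$, with the same $p$. Equation (5) expresses $B_p$ through $S^*$.

### Small increments

The increment has the form $\sum_j\mathbf b_j\cos\phi_j$, with independent uniform phases $\phi_j$. The vector $\mathbf b_j$ is parallel to $\mathbf c_j$ and has length $2a_j|\sin(\lambda^{j-n}t_j/2)|$, where $t_j=\mathbf e\cdot\mathbf k_j/|\mathbf k_j|$ is uniform on $[-1,1]$. Define

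$$\sigma_n=\max_ja_j\min(1,\lambda^{j-n}),\qquad\Lambda_n=2\sum_ja_j\min(1,\lambda^{j-n}).$$

Then $\Delta_n\le m_n\le\Lambda_n$.

Let a prime denote averaging over the phases and $\mathbf e$ only, and fix $0<\gamma<1$. The projection of the increment on the direction of $\mathbf c_j$ is $\operatorname{Re}Z$, where $Z=\sum_l\beta_le^{i\phi_l}$ and $|\beta_j|=|\mathbf b_j|$.

The law of $Z$ is rotation invariant, so

$$\langle|\operatorname{Re}Z|^{-\gamma}\rangle'=\langle|\cos\phi|^{-\gamma}\rangle\,\langle|Z|^{-\gamma}\rangle' .$$

When the other phases are fixed, $|Z|\ge|\beta_j||\sin(\phi_j-\phi)|$ for some fixed angle $\phi$. Moreover, $\int_{-1}^1|\sin(st/2)|^{-\gamma}dt\le K\min(1,s)^{-\gamma}$ for $s>0$. Choosing the best $j$, we get $\langle\Delta_n^{-\gamma}\rangle'\le K\sigma_n^{-\gamma}$, and hence

$$P'(\Delta_n<\delta)\le K(\delta/\sigma_n)^\gamma,\tag{20}$$

with $K$ depending only on $\gamma$.

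### Positive orders

By (20), $P'(\Delta_n\ge c\sigma_n)\ge1/2$. This has two consequences. First, $\langle\Delta_n^q\rangle\ge cr_n^q$, so $\tau(q)\le q$. Second, $P(a_j\ge t)\le2P(\Delta_j\ge ct)$ for all $t>0$.

If $m_n\ge\delta$, then $\Lambda_n\ge\delta$. So some $j=n-i$ has $a_j\ge\delta\lambda^{i_+}/[8(1+i^2)]$, where $i_+=\max(i,0)$. Summing over $n$ and $i$,

$$S(\delta)\le S^*(\delta)\le2\sum_{i\in\mathbb Z}\lambda^{i\tau(q)}\,S\Big(\frac{c\,\delta\lambda^{i_+}}{1+i^2}\Big).\tag{21}$$

Insert (7) on the right. The series converges because $0<\tau(q)<q'$. Together with (9), this gives $S^*=\delta^{-q+o(1)}$.

If $\tau(q)<q$ and (16) holds for $S$, we may insert (16) instead. The value of $h$ at the shifted mass is at most $K(1+|i|)h(v)$, so the series again converges. Then $S^*$ also satisfies (16).

### Negative orders

Here $S^*\le S$, and we need a lower bound. Choose $J=O(v)$ so that $P(\sum_{j>J}a_j>\delta)\le\delta^2$. Outside this event $\Lambda_n\le2(J+1)\sigma_n+2\delta$, and (20) gives

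$$P'(\Delta_n<\delta)\le K\min\{1,(J\delta/\Lambda_n)^\gamma\}.$$

Take $|q|<\gamma<1$, $0<\eta<1$, and $q'\in I$ with $q'>q$. Put $\delta_1=\delta^{1-\eta}$. Since $\Delta_n\le m_n\le\Lambda_n$, the minimum is at most

$$\mathbf 1_{m_n<\delta_1}+(J\delta)^\gamma\,\delta_1^{|q'|-\gamma}\,\Delta_n^{q'} .$$

Average, multiply by $r_n^p$ and sum over $n$:

$$S(\delta)\le K\delta^2+KS^*(\delta^{1-\eta})+KJ^\gamma\delta^{|q'|+\eta(\gamma-|q'|)} .$$

For $q'$ close to $q$, the first and last terms are negligible compared with $S(\delta)=\delta^{|q|+o(1)}$. Letting $\eta\to0$ gives $S^*=\delta^{-q+o(1)}$.

### Divergent orders

Fix the vectors $\mathbf b_j$, and choose among them a basis of their span, of dimension $d'\le d$. If $d'=0$ the increment vanishes. Otherwise, the sum of the chosen terms has a density bounded below near the origin of the span. The remaining series is independent of it, and is arbitrarily small with positive probability.

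So the conditional probability of $\Delta_n<t$ is at least a positive constant times $t^{d'}$ for small $t$. It follows that $\langle\Delta_n^q\rangle=\infty$ for $q\le-d$. We have proved the following.

**Theorem 3.** *In the ensemble above, suppose that the structure functions $\langle\Delta_n^q\rangle$ satisfy (2) on $I\subset(-1,\infty)$.*

*(a) For every $q\in I$, the inverse exponent at $p=-\tau(q)$ exists and satisfies (1).*

*(b) If $0<\tau(q)<q$ and the structure functions satisfy the scaling hypotheses of Theorem 1(a) or 1(b), then the corresponding two-sided bound holds for the inverse structure function $B_p$.*

*(c) The structure functions of order $q\le-d$ are infinite.*

For one velocity component, (a) therefore covers every nonzero order at which a structure function can be finite. For the modulus of the three-dimensional increment, the window $-3<q\le-1$ is not settled here. The existence of $\tau$ is a hypothesis, which we do not derive from the GOY equations.

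The numerical test in [3] used orders $-12\le q\le-2$. By (c), the exact spatial averages diverge on all of this range for one component, and on most of it for the modulus. At such orders the duality should be stated for the maximal increment $m_n$, to which Sections III and IV apply directly.

The relation between the two kinds of turbulent exponents was obtained from the multifractal model in [2,13], and experimental tests have questioned it [14]. Theorem 3 replaces the multifractal assumption by the random phases of the shell-model field. It makes no claim about Navier–Stokes flows.

## VII. Conclusions

The duality between fixed length and fixed mass extends from exponents to power laws, at a cost set by the accuracy of the direct law. A relative error $e^{-w}$ confines the dual amplitude between $e^{-Kh}$ and $Kh$, with $h=\sqrt{v/w(v)}$, and Cantor measures attain both limits. A power-law correction gives a bounded dual amplitude with mean (10), and no slower remainder guarantees boundedness. For shell-model fields, the inversion formula follows from the scaling of the ordinary structure functions at orders $q>-1$.

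## References

1. G. Parisi and U. Frisch, in *Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics* (North-Holland, 1985); T. C. Halsey, M. H. Jensen, L. P. Kadanoff, I. Procaccia and B. I. Shraiman, Phys. Rev. A **33**, 1141 (1986).
2. M. H. Jensen, Phys. Rev. Lett. **83**, 76 (1999). The field construction is credited there to A. Vulpiani, and the multifractal argument to M. Vergassola.
3. S. Roux and M. H. Jensen, *Dual multifractal spectra*, arXiv:nlin/0308019.
4. B. B. Mandelbrot and R. H. Riedi, Adv. Appl. Math. **18**, 50 (1997); R. H. Riedi and B. B. Mandelbrot, *ibid.* **19**, 332 (1997).
5. P. W. Glynn and W. Whitt, Queueing Syst. **17**, 107 (1994).
6. M. Kesseböhmer and A. Niemann, *Exact asymptotic order for generalised adaptive approximations*, arXiv:2312.16644.
7. *Lower partition entropies and generalised adaptive approximations*, arXiv:2612.20693.
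8. S. P. Lalley, Indiana Univ. Math. J. **37**, 699 (1988); Acta Math. **163**, 1 (1989).
9. N. R. Chaganty and J. Sethuraman, Ann. Probab. **21**, 1671 (1993); V. Féray, P.-L. Méliot and A. Nikeghbali, arXiv:1304.2934.
10. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
11. A. Hamzehloo, arXiv:2612.26698, Theorem 3.8.
12. C. Stone, Ann. Math. Statist. **36**, 546 (1965).
13. L. Biferale, M. Cencini, D. Vergni and A. Vulpiani, arXiv:chao-dyn/9904029; F. G. Schmitt, arXiv:physics/0505155.
14. B. R. Pearson and W. van de Water, Phys. Rev. E **71**, 036303 (2005).
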